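\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\BUC}{\mathrm{BUC}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Rough path stability of semi-linear SPDEs via a quadratic barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Friz and Oberhauser on rough path stability of degenerate semi-linear parabolic equations with affine linear noise. One substitution removes the noise, and one quadratic barrier shows that the solutions driven by smooth paths form a Cauchy sequence. No semi-relaxed limits are taken and no limit equation is solved. Two points in the original statement are corrected.
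\end{abstract}
\maketitle

\section{Introduction}

Let $Q=[0,T]\times\R^n$. For a path $z\in C^1([0,T],\R^d)$ consider the problem
\begin{equation}\label{pde}
\partial_tu+L(t,x,u,Du,D^2u)=\sum_{k=1}^d\Lambda_k(t,x,u,Du)\,\dot z^k_t,\qquad u(0,\cdot)=u_0,
\end{equation}
where
\begin{align}
L(t,x,r,q,X)&=-\Tr[a(t,x)a(t,x)^TX]+b(t,x)\cdot q+c(t,x,r),\label{L}\\
\Lambda_k(t,x,r,q)&=q\cdot\sigma_k(t,x)+r\,\nu_k(t,x)+g_k(t,x).\notag
\end{align}
Friz and Oberhauser \cite{FO} showed that $z$ may be replaced by a geometric $p$-rough path. For the Brownian rough path this gives a robust version of the corresponding Stratonovich SPDE. The purpose of this note is a simpler proof, under their assumptions.

\begin{assumption}\label{asL}
The functions $a:Q\to\R^{n\times n'}$ and $b:Q\to\R^n$ are bounded, continuous, and Lipschitz in $x$ uniformly in $t$. The function $c:Q\times\R\to\R$ is continuous and bounded for bounded $r$, and for some $C\le0$,
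\[
c(t,x,r)-c(t,x,s)\ge C(r-s)\qquad\text{whenever }r\ge s .
\]
\end{assumption}

\begin{assumption}\label{asN}
We have $p\ge1$, $\gamma>p+2$, $\sigma_k\in\Lip^\gamma(Q,\R^n)$ and $\nu_k,g_k\in\Lip^{\gamma-1}(Q,\R)$.
\end{assumption}

Write $\BC$ for bounded continuous and $\BUC$ for bounded uniformly continuous functions. Statements about uniform continuity also require the condition
\begin{equation}\label{U}
\text{for bounded $r$, $c$ is uniformly continuous in $(x,r)$, uniformly in $t$.}\tag{U}
\end{equation}
For $u_0\in\BUC(\R^n)$, problem \eqref{pde} has a unique viscosity solution in $\BC(Q)$, and it lies in $\BUC(Q)$ under \eqref{U}. This is classical, and the appendix contains a proof.

\begin{theorem}\label{main}
Let Assumptions \ref{asL} and \ref{asN} hold. For every geometric $p$-rough path $\z$ and every $u_0\in\BUC(\R^n)$ there is a unique $u^\z\in\BC(Q)$ with the following property: whenever $C^1$ paths $z^\varepsilon$ converge to $\z$ in $p$-rough path sense, the solutions $u^\varepsilon$ of \eqref{pde} driven by $z^\varepsilon$ converge to $u^\z$ locally uniformly. Moreover:
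\begin{enumerate}
\item[(i)] If $\hat u^\z$ corresponds to the initial datum $\hat u_0$, then
\[
|u^\z-\hat u^\z|_\infty\le Me^{|C|T}|u_0-\hat u_0|_\infty .
\]
Here $M$ depends only on $T,p,\gamma$, the coefficients and a bound for the rough path norm of $\z$, and $M=1$ if $\nu=0$.
\item[(ii)] If the rough paths converge, and the initial data converge locally uniformly and stay bounded, then the solutions converge locally uniformly.
\item[(iii)] Under \eqref{U}, $u^\z\in\BUC(Q)$, the convergence $u^\varepsilon\to u^\z$ is uniform, and $(\z,u_0)\mapsto u^\z$ is a continuous map
\[
C^{0,p\text{-}\mathrm{var}}\big([0,T],G^{[p]}(\R^d)\big)\times\BUC(\R^n)\to\BUC(Q),
\]
where both $\BUC$ spaces carry the supremum norm.
\end{enumerate}
\end{theorem}

\begin{remark}
This is the main theorem of \cite{FO} with two corrections, both forced by examples.

First, the constant in (i) is printed there as $e^{CT}$. Apart from the sign of $C$, the factor $M$ cannot be omitted. For $L=0$, $d=1$ and $\Lambda=r$, every $C<0$ is allowed, while $u=e^{z_t-z_0}u_0$.

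Second, \eqref{U} is not listed in the theorem of \cite{FO}, although it is among the hypotheses of the comparison result in the appendix of that paper. Without it the solution need not be in $\BUC(Q)$: if $a,b,\Lambda,u_0$ vanish and $c=\sin|x|^2$, then $u=-t\sin|x|^2$. All our assertions except (iii) are proved without \eqref{U}.
\end{remark}

\subsection{Earlier proofs}

\textbf{Passing to the limit in the equation.} The proof in \cite{FO} follows Caruana, Friz and Oberhauser \cite{CFO}; see also \cite[Chapter 12]{FH}. Three successive transformations remove the three kinds of noise. The Barles--Perthame method of semi-relaxed limits then gives a subsolution and a supersolution of a limit equation. To identify them, one checks the structure condition (3.14) of \cite{CIL} for the transformed operator and invokes a general comparison theorem on the whole space. This yields locally uniform convergence. Uniform continuity is a separate matter, treated in \cite{DFO}.

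\textbf{Stochastic representations.} The Feynman--Kac proofs in \cite{DOR,DFS} need less regularity of the noise coefficients, but concern linear equations with $p<3$ and smoother $a$. The arguments by backward SDEs in \cite{DF,BFS} allow noise that is nonlinear in $u$, but no gradient noise.

\subsection{The argument and its outline}

We compare the solutions for two smooth drivers directly. After one substitution, each solves a noiseless equation of the form \eqref{L}. For two such equations with nearby coefficients, a bound on $v(t,x)-\hat v(t,y)$ by
\begin{equation}\label{rho}
\rho(x,y)=\alpha|x-y|^2+\beta(1+|x|^2+|y|^2)+\delta
\end{equation}
persists in time, up to a factor $e^{\kappa t}$ in which $\kappa$ \emph{does not depend on} $\alpha,\beta,\delta$. This is Lemma \ref{barrier}. It gives comparison, the contraction estimate, uniform continuity and the Cauchy property. It therefore replaces the structure condition, the general comparison theorem, the semi-relaxed limits and the separate regularity theory. Taking $\beta>0$ gives the local statements and taking $\beta=0$ gives the uniform ones.

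The ingredients have well-known sources. Removing noise along characteristics is classical \cite{Ku}. Our substitution is essentially the composite of the three in \cite{FO}, where it is already noted that two of them can be merged. Proving a Cauchy property in the driver by doubling variables is an idea of Lions and Souganidis \cite{LS,So}. Lemma \ref{barrier} is a continuous dependence estimate in the tradition of \cite{CGL,JK}, in a form that requires no modulus of continuity for the solutions or for $c$.

Section \ref{back} states the two textbook results that we use, both of which also underlie \cite{FO}. Section \ref{trans} gives the substitution, and Section \ref{proof} the barrier and the proof of Theorem \ref{main}.

\section{Background: the theorem of sums and rough flows}\label{back}

Matrices carry the Frobenius norm, and $D$ denotes derivatives in space. A \emph{subsolution} is upper semicontinuous on $[0,T)\times\R^n$ and satisfies the equation with $\le$ in the following sense: the inequality holds for every $C^{1,2}$ function at every point with $0<t<T$ where it touches the subsolution from above. \emph{Supersolutions} are defined symmetrically. A \emph{solution} is continuous on $Q$ and is both.

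Let $L,\hat L$ be of the form \eqref{L} with continuous coefficients. Let $v$ be a subsolution for $\partial_t+L$ and $\hat v$ a supersolution for $\partial_t+\hat L$. Suppose that $\varphi\in C^{1,2}$ and that $v(t,x)-\hat v(t,y)-\varphi(t,x,y)$ has a maximum at a point with $0<t<T$. The theorem of sums \cite[Theorem 8.3]{CIL} gives, for every $\epsilon>0$, numbers $\tau,\hat\tau$ and symmetric matrices $X,Y$ such that, at this point,
\begin{gather*}
\tau-\hat\tau=\partial_t\varphi,\qquad
\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le D^2\varphi+\epsilon(D^2\varphi)^2,\\
\tau+L(t,x,v,D_x\varphi,X)\le0\le\hat\tau+\hat L(t,y,\hat v,-D_y\varphi,Y).
\end{gather*}
Multiply the matrix inequality by $\Sigma^T$ on the left and by $\Sigma=\binom{a(t,x)}{\hat a(t,y)}$ on the right, take traces, and let $\epsilon\to0$. We obtain
\begin{equation}\label{sums}
\partial_t\varphi\le\mathcal G\varphi+\hat c\big(t,y,\hat v(t,y)\big)-c\big(t,x,v(t,x)\big),
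\end{equation}
where $\mathcal G\varphi=\Tr[\Sigma^TD^2\varphi\,\Sigma]-b(t,x)\cdot D_x\varphi-\hat b(t,y)\cdot D_y\varphi$.

For rough paths we follow \cite{FV}. A $C^1$ path is identified with its lift by iterated integrals up to order $[p]$. The geometric $p$-rough paths, $C^{0,p\text{-}\mathrm{var}}([0,T],G^{[p]}(\R^d))$, are the closure of these lifts in the $p$-variation rough path metric, and $\|\z\|$ denotes the homogeneous $p$-variation norm. For $\theta=m+\theta'$ with $m$ an integer and $0<\theta'\le1$, the class $\Lip^\theta$ consists of functions with bounded derivatives of orders $0,\dots,m$, the last being $\theta'$-H\"older. Such functions extend from $Q$ to $\R^{1+n}$ \cite[Chapter VI]{St}.

\begin{theorem}[{\cite[Theorem 10.14 and Section 11.2]{FV}}]\label{flow}
Let $\ell\ge1$ be an integer and let $V_0,\dots,V_d$ be $\Lip^\theta$ vector fields on $\R^e$, with $\theta>p+\ell-1$. For $z\in C^1$ let $\Phi^z$ be the flow of $\dot y=V_0(y)+\sum_kV_k(y)\dot z^k$. Then
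\[
\Phi^z-\id,\quad D\Phi^z,\ \dots,\ D^\ell\Phi^z,\quad(D\Phi^z)^{-1}
\]
are bounded on $[0,T]\times\R^e$ by a constant that depends on $z$ only through a bound for $\|z\|$. They converge uniformly on $[0,T]\times\R^e$ along every sequence of drivers that converges in $p$-rough path sense.
\end{theorem}

The field $V_0$ is included by using the driver $(t,z_t)$. Adjoining time preserves boundedness and convergence of rough paths \cite[Section 9.4]{FV}.

\section{The transformation}\label{trans}

\subsection{Removing the noise}

Fix $z\in C^1$ and $\lambda\in\R$. Summing over $k$, define functions $\psi,H,J$ of $(t,x)$ by
\begin{equation}\label{char}
\dot\psi=-\sigma_k(t,\psi)\dot z^k,\qquad\dot H=\nu_k(t,\psi)\dot z^k,\qquad\dot J=e^{-H}g_k(t,\psi)\dot z^k,
\end{equation}
with initial values $x,0,0$. Put $E=e^{H+\lambda t}$ and $G=e^HJ$. These functions are $C^{1,2}$, and each $\psi_t=\psi(t,\cdot)$ is a diffeomorphism of $\R^n$. The substitution is
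\begin{equation}\label{sub}
u\big(t,\psi_t(x)\big)=E(t,x)\,v(t,x)+G(t,x).
\end{equation}
To describe its effect, set
\begin{gather*}
\tilde a=(D\psi)^{-1}a(t,\psi),\qquad\tilde A=\tilde a\tilde a^T,\qquad
b^\psi=(D\psi)^{-1}\big(b(t,\psi)+\Tr[\tilde AD^2\psi]\big),\\
Pf=-\Tr[\tilde AD^2f]+b^\psi\cdot Df,
\end{gather*}
where the trace is applied to each component of $\psi$. Let $\tilde L$ be the operator \eqref{L} with coefficients $\tilde a$ and
\begin{equation}\label{coef}
\tilde b=b^\psi-2\tilde A\,DH,\qquad
\tilde c(t,x,r)=\Big(\lambda+\frac{PE}{E}\Big)r+\frac{c(t,\psi,Er+G)+PG}{E}.
\end{equation}

\begin{lemma}\label{subst}
A function $u$ solves \eqref{pde} if and only if the function $v$ in \eqref{sub} solves
\[
\partial_tv+\tilde L(t,x,v,Dv,D^2v)=0,\qquad v(0,\cdot)=u_0 .
\]
\end{lemma}

\begin{proof}
The relation $\phi(t,\psi)=E\varphi+G$ is a bijection between $C^{1,2}$ functions $\phi$ and $\varphi$. Since $(u-\phi)(t,\psi)=E(v-\varphi)$ and $E>0$, it preserves touching from above and from below. By the chain rule, the product rule and \eqref{char},
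\begin{align*}
\big(\partial_t\phi-\dot z^k\sigma_k\cdot D\phi\big)(t,\psi)
&=\partial_t(E\varphi+G)=E(\partial_t\varphi+\lambda\varphi)+\dot z^k(\nu_k\phi+g_k)(t,\psi),\\
\big(-\Tr[aa^TD^2\phi]+b\cdot D\phi\big)(t,\psi)
&=P(E\varphi+G)\\
&=E\big(-\Tr[\tilde AD^2\varphi]+\tilde b\cdot D\varphi\big)+\varphi\,PE+PG .
\end{align*}
Adding these identities and the term $c(t,\psi,E\varphi+G)$ gives
\[
\big(\partial_t\phi+L[\phi]-\Lambda_k[\phi]\dot z^k\big)(t,\psi)=E\,\big(\partial_t\varphi+\tilde L[\varphi]\big),
\]
where square brackets denote evaluation on a function and its derivatives. So the viscosity inequalities correspond. At $t=0$ the substitution is the identity.
\end{proof}

\subsection{Dependence on the driver}

Call an operator of the form \eqref{L} \emph{$K$-admissible} if it satisfies Assumption \ref{asL} with $C=0$, and $K$ bounds $|a|$, $|b|$ and their Lipschitz constants in $x$.

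\begin{lemma}\label{coefs}
Let $z_j\in C^1$ converge in $p$-rough path sense, with $\|z_j\|\le R$. There are $\lambda,K,M$, depending on the sequence only through $R$, and with $M=1$ if $\nu=0$, such that:
\begin{enumerate}
\item[(a)] $\psi_j-\id$, $E_j$, $G_j$, $\tilde a_j$, $\tilde b_j$ converge uniformly on $Q$.
\item[(b)] $\psi_j-\id$, $(D\psi_j)^{-1}$, $E_j^{\pm1}$, $G_j$, $DE_j$, $DG_j$ are bounded by $K$, and $E_j\le Me^{|C|T}$. Each $\tilde L_j$ is $K$-admissible.
\item[(c)] On each set $Q\times[-N,N]$, the $\tilde c_j$ are uniformly bounded and converge locally uniformly. Under \eqref{U} they converge uniformly, and the limit is uniformly continuous in $x$, uniformly in $(t,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard time as an additional coordinate in \eqref{char}. The system for $(t,\psi)$ has $\Lip^\gamma$ vector fields, so Theorem \ref{flow} applies to it with $\ell=3$. The system for $(t,\psi,H)$ has $\Lip^{\gamma-1}$ vector fields, so the theorem applies with $\ell=2$. In particular $|H_j|\le h$ for some $h=h(R)$. We may therefore replace $e^{-H}$ in \eqref{char} by a smooth compactly supported function of $H$ that agrees with it on $[-h,h]$. The theorem then applies with $\ell=2$ to the whole system.

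Let $\Theta_j$ be the list consisting of $\psi_j-\id$, $H_j$, $J_j$, their first two derivatives, and $(D\psi_j)^{-1}$. We have shown that $\Theta_j$ and $D^3\psi_j$ are bounded in terms of $R$, and that $\Theta_j$ converges uniformly. Each $\Theta_j$ is uniformly continuous, because it comes from an ordinary differential equation whose vector fields have bounded H\"older second derivatives. Hence the limit is uniformly continuous too.

The quantity $PE/E=e^{-H}Pe^H$ does not involve $\lambda$. Its absolute value is at most some $\mu=\mu(R)$. If $\nu=0$ we can take $h=\mu=0$. Choose
\[
\lambda=|C|+\mu,\qquad M=e^{h+\mu T}.
\]
Then $\tilde c_j$ is nondecreasing in $r$ by \eqref{coef}, and $E_j\le Me^{|C|T}$.

The coefficients $\tilde a_j,\tilde b_j$ are polynomials in $a(t,\psi_j)$, $b(t,\psi_j)$, $(D\psi_j)^{-1}$, $D^2\psi_j$ and $DH_j$. Each of these is bounded and Lipschitz in $x$, with constants controlled by $R$, and converges uniformly. This proves (a) and (b). Finally, $\tilde c_j$ is a fixed smooth function of $t$, $r$, $\Theta_j$, $a(t,\psi_j)$, $b(t,\psi_j)$ and $c(t,\psi_j,E_jr+G_j)$. The last of these is bounded for bounded $r$ and converges locally uniformly. Under \eqref{U} it converges uniformly to a function that is uniformly continuous in $x$. This proves (c).
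\end{proof}

\section{A quadratic barrier and rough PDEs}\label{proof}

Throughout, $\rho$ is given by \eqref{rho}, with $\alpha,\delta>0$ and $\beta\ge0$.

\begin{lemma}\label{barrier}
Let $L,\hat L$ be $K$-admissible. Let $v$ be a bounded subsolution for $\partial_t+L$ and $\hat v$ a bounded supersolution for $\partial_t+\hat L$. Suppose that $m\ge0$ and that, for all $t,x,y$ and $|r|\le|\hat v|_\infty$,
\begin{align}
v(0,x)-\hat v(0,y)&\le m+\rho(x,y),\label{h1}\\
\hat c(t,y,r)-c(t,x,r)&\le\rho(x,y),\label{h2}\\
\alpha\big(|a-\hat a|_\infty^2+|b-\hat b|_\infty^2\big)&\le\delta.\label{h3}
\end{align}
Then, with $\kappa=5+6K^2$,
\[
v(t,x)-\hat v(t,y)\le m+e^{\kappa t}\rho(x,y)\qquad\text{for all $t<T$ and all $x,y$.}
\]
\end{lemma}

\begin{proof}
The hypotheses persist when $\beta$ is increased, so we may assume $\beta>0$ and let $\beta\downarrow0$ afterwards. If the conclusion fails, then for some $\eta>0$ the function
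\[
v(t,x)-\hat v(t,y)-\varphi(t,x,y),\qquad\varphi=m+e^{\kappa t}\rho(x,y)+\frac{\eta}{T-t},
\]
has a positive supremum. It tends to $-\infty$ as $t\uparrow T$ or $|x|+|y|\to\infty$, so the supremum is attained at some $(t,x,y)$. By \eqref{h1}, $t>0$. At this point $v>\hat v$, so monotonicity of $c$ and \eqref{h2} give
\[
\hat c(t,y,\hat v)-c(t,x,v)\le\hat c(t,y,\hat v)-c(t,x,\hat v)\le\rho .
\]
Evaluate $a,b$ at $(t,x)$ and $\hat a,\hat b$ at $(t,y)$. The Lipschitz bounds and \eqref{h3} give
\[
2\alpha|a-\hat a|^2+\alpha|b-\hat b|^2\le6K^2\alpha|x-y|^2+4\delta .
\]
Therefore
\begin{align*}
\mathcal G\rho&=2\alpha|a-\hat a|^2-2\alpha(x-y)\cdot(b-\hat b)+2\beta\big(|a|^2+|\hat a|^2-x\cdot b-y\cdot\hat b\big)\\
&\le(1+6K^2)\alpha|x-y|^2+4\delta+\beta\big(6K^2+|x|^2+|y|^2\big)\le(\kappa-1)\rho .
\end{align*}
Now \eqref{sums} yields $\kappa e^{\kappa t}\rho<\partial_t\varphi\le(\kappa-1)e^{\kappa t}\rho+\rho$, which is impossible.
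\end{proof}

Continuity alone suffices to arrange \eqref{h1} and \eqref{h2}.

\begin{lemma}\label{dom}
Let $F_j$ be uniformly bounded continuous functions on $Q\times[-N,N]$ that converge locally uniformly to $F$. Given $\beta,\delta>0$, there are $\alpha_0,j_0$ such that
\[
|F_i(t,x,r)-F_j(t,y,r)|\le\rho(x,y)\qquad\text{for $\alpha\ge\alpha_0$, $i,j\ge j_0$ and all $t,x,y,r$.}
\]
If the convergence is uniform and $F$ is uniformly continuous in $x$, uniformly in $(t,r)$, then $\beta=0$ is allowed.
\end{lemma}

\begin{proof}
Let $B>0$ bound the left side. If $\beta>0$, then $\rho\ge B$ unless $x,y$ lie in a fixed ball. On that ball (on all of $\R^n$ in the second case), the left side is at most $\delta$ once $i,j$ are large and $|x-y|\le\eta$, for a suitable $\eta>0$. Take $\alpha_0=B/\eta^2$.
\end{proof}

\begin{corollary}\label{comp}
Let $L$ be $K$-admissible, and let $v,\hat v$ be a bounded sub- and supersolution for $\partial_t+L$. If $v(0,\cdot)-m\le f\le\hat v(0,\cdot)$ for some $f\in\BC(\R^n)$ and $m\ge0$, then $v\le\hat v+m$. In particular, bounded solutions satisfy
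\begin{equation}\label{contr}
|v-\hat v|_\infty\le|v(0,\cdot)-\hat v(0,\cdot)|_\infty,\qquad|v|_\infty\le|v(0,\cdot)|_\infty+T|c(\cdot,\cdot,0)|_\infty .
\end{equation}
\end{corollary}

\begin{proof}
Take $\beta=\delta$, and choose $\alpha$ by Lemma \ref{dom} for the constant sequences $f$ and $c$. Apply Lemma \ref{barrier} with $\hat L=L$, put $x=y$ and let $\delta\to0$. For the last bound, compare $v$ with $\pm(|v(0,\cdot)|_\infty+t|c(\cdot,\cdot,0)|_\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1: the Cauchy property.} Let $z_j\in C^1$ converge to $\z$ in $p$-rough path sense. Let $f_j\in\BUC(\R^n)$ be uniformly bounded and converge locally uniformly to $u_0$. We speak of the \emph{uniform case} if \eqref{U} holds and $f_j\to u_0$ uniformly. Let $u_j$ solve \eqref{pde} with data $(z_j,f_j)$, and let $v_j$ be its transform \eqref{sub}, with $\lambda$ from Lemma \ref{coefs}. By Lemmas \ref{subst} and \ref{coefs} and by \eqref{contr}, the $v_j$ are bounded by a common constant $N$. Hence the $u_j$ are uniformly bounded too.

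Fix $\delta>0$. Put $\beta=0$ in the uniform case and $\beta=\delta$ otherwise. Choose $\alpha$ by Lemma \ref{dom} for the sequences $(f_j)$ and $(\tilde c_j)$. Then the pair $v_i,v_j$ satisfies \eqref{h1} with $m=0$, and \eqref{h2}, for all large $i,j$. With $\alpha$ now fixed, \eqref{h3} also holds for large $i,j$, by Lemma \ref{coefs}(a). Lemma \ref{barrier}, applied in both directions, gives
\begin{equation}\label{key}
|v_i(t,x)-v_j(t,y)|\le e^{\kappa T}\rho(x,y)\qquad\text{for all large $i,j$ and all $t,x,y$.}
\end{equation}
Given $(t,\xi)\in Q$, choose $x,y$ with $\psi_i(t,x)=\psi_j(t,y)=\xi$. By Lemma \ref{coefs}(b), $|x|,|y|\le|\xi|+K$ and $|x-y|\le K|\psi_i-\psi_j|_\infty$. Also
\begin{align*}
(u_i-u_j)(t,\xi)={}&E_i(t,x)\big(v_i(t,x)-v_j(t,y)\big)\\
&+\big(E_i(t,x)-E_j(t,y)\big)v_j(t,y)+G_i(t,x)-G_j(t,y).
\end{align*}
As $i,j\to\infty$, both $\alpha|x-y|^2$ and the second line tend to zero uniformly in $(t,\xi)$, by Lemma \ref{coefs}(a) and (b). So \eqref{key} gives
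\[
|u_i-u_j|(t,\xi)\le Ke^{\kappa T}\Big(\delta+\beta\big(1+2(|\xi|+K)^2\big)\Big)+o(1),
\]
with $o(1)$ uniform on $Q$. Since $\delta$ is arbitrary, $(u_j)$ converges locally uniformly to a function in $\BC(Q)$. In the uniform case it converges uniformly, and the limit lies in $\BUC(Q)$ because every $u_j$ does.

\textbf{Step 2: the solution map.} Any two sequences as in Step 1 can be interlaced, so the limit depends only on $(\z,u_0)$. We call it $u^\z$. Such sequences exist because $\z$ is geometric, and this proves existence and uniqueness.

Now let $\z_j\to\z$ be geometric rough paths, with $f_j$ as above, and let $w_j$ be the limit associated with $(\z_j,f_j)$. By Step 1 we can pick $z_j\in C^1$ within distance $1/j$ of $\z_j$ such that the solution $u_j$ with data $(z_j,f_j)$ satisfies $|u_j-w_j|\le1/j$ for $|x|\le j$. In the uniform case we can arrange this on all of $Q$. Step 1 applies to $(z_j,f_j)$, so $w_j\to u^\z$ locally uniformly, and uniformly in the uniform case. This proves (ii) and (iii).

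\textbf{Step 3: contraction.} Take $z_j\to\z$ with $\|z_j\|\le\|\z\|+1$, and let $u_j,\hat u_j$ be the solutions with initial data $u_0,\hat u_0$. By \eqref{sub}, \eqref{contr} and Lemma \ref{coefs}(b),
\[
|u_j-\hat u_j|_\infty\le|E_j|_\infty|v_j-\hat v_j|_\infty\le Me^{|C|T}|u_0-\hat u_0|_\infty .
\]
Letting $j\to\infty$ proves (i).
\end{proof}

\begin{remark}
The limit equation was not used, but it can be recovered. The operators $\tilde L_j$ converge locally uniformly to a $K$-admissible operator, and by \eqref{key} the $v_j$ converge locally uniformly. Their limit therefore solves the limit equation, and it is the only bounded solution by Corollary \ref{comp}. Thus $u^\z$ is also characterized by a flow-transformed equation, as in \cite{FO}.
\end{remark}

\section{Appendix: existence for smooth drivers}

The statement in \cite{FO} presupposes the solutions $u^\varepsilon$. For completeness we construct them by the usual argument, which does not use Theorem \ref{main}. We need Perron's method \cite[Section 4]{CIL} in the following form. Between a bounded continuous subsolution and a larger bounded continuous supersolution there is a function $w$ whose upper semicontinuous envelope $w^*$ is a subsolution and whose lower semicontinuous envelope $w_*$ is a supersolution.

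\begin{proposition}
Under Assumptions \ref{asL} and \ref{asN}, for $z\in C^1$ and $u_0\in\BUC(\R^n)$, problem \eqref{pde} has a unique solution in $\BC(Q)$. Under \eqref{U} it lies in $\BUC(Q)$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{coefs} to the constant sequence $z$. Since $E$, $G$ and $(t,\xi)\mapsto\psi_t^{-1}(\xi)$ are Lipschitz, Lemma \ref{subst} reduces the claim to the equation $\partial_tv+\tilde L[v]=0$, with $\tilde L$ admissible. Uniqueness follows from \eqref{contr}.

For existence up to time $T$, extend $\tilde L$ constantly in time to $[0,T+1]$. For $f\in C_b^2(\R^n)$ put $N_f=|\tilde L[f]|_\infty$. As $\tilde c$ is nondecreasing in $r$, the functions $f-N_ft$ and $f+N_ft$ are a sub- and a supersolution. Perron's method gives $w$ between them. Then $w^*=w_*=f$ at $t=0$, and Corollary \ref{comp} gives $w^*\le w_*$. So $w$ is a solution. A general $u_0\in\BUC(\R^n)$ is a uniform limit of such $f$. By \eqref{contr} the corresponding solutions converge uniformly, and their limit $v$ is a solution.

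Assume \eqref{U}. Lemmas \ref{dom} and \ref{barrier}, with $\beta=m=0$ and $\hat v=v$, show that for each $\delta>0$ there is $\alpha$ with
\[
|v(t,x)-v(t,y)|\le e^{\kappa T}(\alpha|x-y|^2+\delta).
\]
Thus $v$ is uniformly continuous in $x$, uniformly in $t$. Given $\eta>0$ and $s<T$, mollification gives $f\in C_b^2$ with $|f-v(s,\cdot)|\le\eta$ and $N_f\le N(\eta)$, where $N(\eta)$ does not depend on $s$. Comparison on $[s,T]$ with $f\pm(\eta+N(\eta)(t-s))$ yields
\[
|v(t,x)-v(s,x)|\le2\eta+N(\eta)(t-s).
\]
Hence $v\in\BUC(Q)$.
\end{proof}

\end{document}
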